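\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}[1]{\mathfrak{S}(#1)}
\newcommand{\Alt}[1]{\mathfrak{A}(#1)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\PCard}{\mathrm{P}_{\mathrm{card}}(n)}
\newcommand{\ol}{\overline}

\begin{document}

\title[Smallest Symmetric Extensions of Permutahedra]{Smallest Symmetric Linear and Semidefinite Extensions of Permutahedra and Similar Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Birkhoff polytope is a symmetric extension of the permutahedron $\Pi_n$ with $n^2$ facets, and Pashkovich showed that $n(n-1)/2$ facets are necessary for $n\ge9$. We prove that the minimum is exactly $n(\lfloor n/2\rfloor+1)$ for every $n\ge3$ except $n=4$, where it is $9$. We also prove that the smallest symmetric semidefinite extension of $\Pi_n$ has size $(1+o(1))\,n^{3/2}$. For the cardinality indicating polytope, the smallest symmetric linear extension has exactly $2\lfloor n^2/2\rfloor$ facets for $n\ge11$, and symmetric semidefinite extensions need quadratic size as well.
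\end{abstract}
\maketitle

\section{Introduction}

A polytope with many facets is often the projection of a much simpler convex set. The standard example is the permutahedron $\Pi_n\subseteq\RR^n$, whose vertices are the $n!$ rearrangements of $(1,\dots,n)$. Writing $x(S)=\sum_{v\in S}x_v$, it is described by
\[
x([n])=\binom{n+1}{2},\qquad x(S)\ge\binom{|S|+1}{2}\quad\text{for all }\varnothing\ne S\subsetneq[n].
\]
It is also the image of the Birkhoff polytope of doubly stochastic matrices $(z_{v,j})$ under $x_v=\sum_j j\,z_{v,j}$. This extension has $n^2$ facets. It is symmetric, because each permutation of the $x$-variables lifts to a permutation of the rows of $z$.

Goemans~\cite{Goe} showed that without symmetry the optimal number of facets is $\Theta(n\log n)$. Building on the work of Yannakakis~\cite{Yan} and of Kaibel, Pashkovich and Theis~\cite{KPT}, Pashkovich~\cite{Pas} proved that a symmetric extension has at least $n(n-1)/2$ facets if $n\ge9$. Braun and Pokutta~\cite{BP} gave a shorter proof of the quadratic bound. These results leave a gap of a factor of two.

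Neither end of this gap is the exact answer. For odd $n$, the following system, in which $k$ runs only through $1,3,\dots,n$, already projects onto $\Pi_n$:
\begin{equation}\label{eq:odd}
\begin{aligned}
&\sum_k k\,z_{v,k}=x_v,\qquad \sum_k z_{v,k}=1&&\text{for all }v\in[n],\\
&\sum_v z_{v,1}=\sum_v z_{v,n}=\frac32,\qquad \sum_v z_{v,k}=2&&\text{for all odd }k\text{ with }1<k<n,\\
&z_{v,k}\ge0&&\text{for all }v\text{ and }k.
\end{aligned}
\end{equation}
We show that this formulation and its analogue for even $n$ are optimal for all $n\ge3$, with the single exception $n=4$.

More can be saved with semidefinite constraints. We keep the equations of the Birkhoff polytope and replace its $n^2$ nonnegativity constraints by one linear matrix inequality of order $n^{3/2}+O(n^{5/4})$. We then prove a matching lower bound, including the leading constant, in the general model of Fawzi, Saunderson and Parrilo~\cite{FSP}, where the symmetry may act through an arbitrary representation. We know of no earlier subquadratic symmetric semidefinite extension of $\Pi_n$, and of no earlier superlinear lower bound for such extensions. Without symmetry, the minimum size lies between Bhardwaj's bound $n+\log_3n-O(1)$~\cite{Bha} and Goemans' $O(n\log n)$. A gap between symmetric linear and symmetric semidefinite extensions was recently shown for the spanning tree polytope by Pokutta~\cite{Pok}.

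The second polytope studied in~\cite{Pas} is the cardinality indicating polytope $\PCard$. Its vertices are the points $(x,z)=(\chi_W,e_{|W|})$ with $W\subseteq[n]$, where $\chi_W$ is the characteristic vector of $W$ and $z$ is indexed by $0,\dots,n$. It has the description~\cite{KLW}
\begin{equation}\label{eq:card}
\begin{aligned}
&x([n])=\sum_k kz_k,\qquad \sum_kz_k=1,\qquad z\ge0,\\
&x(S)\le\sum_k\min(k,|S|)\,z_k\qquad\text{for all }\varnothing\ne S\subsetneq[n].
\end{aligned}
\end{equation}
(The inequality $x_v\ge0$ follows from the one for $S=[n]\setminus\{v\}$.) The bounds in~\cite{Pas} for its symmetric extensions are $n(n-1)/2$ and $2n^2+O(n)$.

Altogether we obtain the following minimum sizes of symmetric extensions.
\begin{center}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
&linear&semidefinite\\\hline
$\Pi_n$&$n(\lfloor n/2\rfloor+1)$ for $n\ge3$, $n\ne4$;\quad $9$ for $n=4$&$(1+o(1))\,n^{3/2}$\\
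$\PCard$&$2\lfloor n^2/2\rfloor$ for $n\ge11$&$\Theta(n^2)$
\end{tabular}
\medskip
\end{center}
So the two polytopes, which behave alike for linear extensions, behave differently for semidefinite ones. In the last entry we do not determine the leading constant.

Section~\ref{sec:def} fixes the terminology and translates extensions into representations of slack functions. Section~\ref{sec:structure} collects the structural facts about small extensions. Sections~\ref{sec:lp} and~\ref{sec:sdp} treat the permutahedron, and Section~\ref{sec:card} treats the cardinality indicating polytope.

\section{Extensions, Slack Functions and Symmetry}\label{sec:def}

Let $P$ be $\Pi_n$ or $\PCard$, and let $X$ be its vertex set. The group $G=\Sym n$ acts by $(\pi.x)_v=x_{\pi^{-1}(v)}$ and fixes the $z$-coordinates of $\PCard$. It acts on functions on $X$ by $(\pi.f)(x)=f(\pi^{-1}.x)$. We write $\Alt n$ for the alternating group, $G_w$ for the stabilizer of the set $[w]$ in $G$, and $\ol S$ for $[n]\setminus S$. A \emph{slack function} is the restriction to $X$ of an affine function whose minimum over $P$ is zero. The slack function of the inequality indexed by $S$ is denoted by $\sigma_S$.

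A \emph{linear extension} of $P$ is a polytope $Q$ with a linear map $p$ such that $p(Q)=P$. Its \emph{size} is the number of facets of $Q$. As in~\cite{Pas}, it is \emph{symmetric} if each $\pi\in G$ admits an affine automorphism $\varkappa_\pi$ of $Q$ with $p(\varkappa_\pi y)=\pi.p(y)$ for all $y\in Q\cap p^{-1}(X)$.

A \emph{semidefinite extension} of \emph{size} $d$ is a set $Q=\{Y\in\mathcal L: Y\succeq0\}$ with a linear map $p$ such that $p(Q)=P$, where $\mathcal L$ is an affine space of real symmetric $d\times d$ matrices. It is \emph{symmetric} (called equivariant in~\cite{FSP}) if there is a homomorphism $\rho:G\to\mathrm{GL}_d(\RR)$ such that the maps $Y\mapsto\rho(\pi)Y\rho(\pi)^T$ preserve $\mathcal L$ and
\[
p(\rho(\pi)Y\rho(\pi)^T)=\pi.p(Y)\qquad\text{for all }Y\in Q.
\]

The next two lemmas are forms of the known factorization theorems \cite{Yan,KPT,GPT,FSP}. We include the short proofs.

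\begin{lemma}\label{lem:lp}
The polytope $P$ has a symmetric linear extension of size at most $d$ if and only if there is a $G$-invariant set $\cF$ of at most $d$ nonnegative functions on $X$ such that every slack function is a nonnegative combination of members of $\cF$.
\end{lemma}

\begin{proof}
Given an extension, let $s(x)$ be the barycenter of the vertices of $Q_x=Q\cap p^{-1}(x)$. We have $\varkappa_\pi Q_x\subseteq Q_{\pi.x}$, and equality holds because $\varkappa_\pi|_Q$ and $\pi$ have finite order. Hence $\varkappa_\pi s(x)=s(\pi.x)$. Scale the affine functions defining the facets of $Q$ so that they equal $1$ at the barycenter of the vertices of $Q$. They are then permuted by each $\varkappa_\pi$, so their compositions with $s$ form a $G$-invariant set $\cF$. Linear programming duality gives the required combinations.

Conversely, discard every orbit of $\cF$ that is not used for any slack function. Intersect the affine hull of the points $(x,(f(x))_{f\in\cF})$, $x\in X$, with the nonnegativity constraints on the new coordinates. The resulting set is symmetric and projects onto $P$. It is bounded, since each new coordinate is at most a multiple of a slack.
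\end{proof}

It suffices to verify the condition for the inequalities in a linear description of $P$. Also, $\sigma_{[w]}$ is $G_w$-invariant, so by averaging it is a nonnegative combination of the sums of the $G_w$-orbits in $\cF$.

\begin{lemma}\label{lem:sdp}
If $P$ has a symmetric semidefinite extension of size $d$, then there are an orthogonal representation $\rho$ of $G$ of dimension at most $d$ and matrices $A(x)\succeq0$ and $B_w\succeq0$, for $x\in X$ and $w\in[n-1]$, such that
\[
\sigma_{[w]}(x)=\ip{A(x)}{B_w},\qquad A(\pi.x)=\rho(\pi)A(x)\rho(\pi)^T,
\]
and $B_w$ commutes with $\rho(G_w)$.
\end{lemma}

\begin{proof}
Change the basis to make $\rho$ orthogonal. The matrices in the relative interior of $Q$ have a common range, which is invariant and contains the range of every matrix in $Q$. After restricting to it, $Q$ contains a positive definite matrix. Semidefinite duality then gives $B_w\succeq0$ such that $\ip Y{B_w}$ is the slack of $p(Y)$ for all $Y\in Q$. Average $B_w$ over $G_w$. Finally, for one vertex in each orbit, average a preimage over the stabilizer of that vertex, and translate the result by $G$.
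\end{proof}

\section{Symmetric Extensions of Small Size}\label{sec:structure}

In Lemma~\ref{lem:lp}, the isotropy group of each $f\in\cF$ has index at most $|\cF|$. The sizes that we need to exclude exceed $\binom n2$, so more isotropy groups occur than in~\cite{Pas}.

\begin{lemma}\label{lem:groups}
Let $n\ge3$, and let $H\le\Sym n$ have index less than $n(\lfloor n/2\rfloor+1)$. Then $H$ is of one of the following types.
\begin{enumerate}
\item \emph{Transitive type:} $H$ is transitive on $[n]$.
\item \emph{Point type:} $H$ is the stabilizer of a point in $\Sym n$, or $n\ge4$ and $H$ is the stabilizer of a point in $\Alt n$.
\item \emph{Set type:} $H$ is the stabilizer of a $k$-set in $\Sym n$, where either $k=2$ and $n\ge4$, or $k=3$ and $n=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ preserves a $k$-set with $2\le k\le n/2$, its index is a multiple of $\binom nk$. The number $n(\lfloor n/2\rfloor+1)$ is at most $2\binom n2$ for $n\ge4$ and at most $\binom n3$ for $n\ge7$. Thus $H$ is of set type. Any other intransitive $H$ fixes a point and has index at most $\lfloor n/2\rfloor$ in $\Sym{n-1}$. It therefore contains $\Alt{n-1}$: for $n\le5$ this index is at most two, and for $n\ge6$ the simple group $\Alt{n-1}$ must act trivially on the fewer than $n-1$ cosets. For $n=3$ the index is one.
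\end{proof}

For the cardinality indicating polytope we use the following case of \cite[Theorem~5.2B]{DM}.

\begin{lemma}\label{lem:DM}
If $n\ge11$ and $H\le\Sym n$ has index less than $\binom n3$, then $H$ preserves a set $U\subseteq[n]$ with $|U|\le2$ and contains all even permutations fixing $U$ pointwise.
\end{lemma}

Quadratic terms will be handled by an elementary observation. For real weights $a_{uv}=a_{vu}$ on the $2$-subsets of $[n]$, let $a[T]$ be the total weight of the $2$-subsets of $T$.

\begin{lemma}\label{lem:slice}
Let $2\le w\le n-2$. If $a[T]$ agrees with an affine function of $\chi_T$ on all $w$-sets $T$, then there is $\varphi\in\RR^n$ with $a_{uv}=\varphi_u+\varphi_v$ for all $u\ne v$.
\end{lemma}

\begin{proof}
Given distinct $u,u',v,v'$, fix a $(w-2)$-set avoiding them, and add one of $u,u'$ and one of $v,v'$. The alternating sum over these four sets gives $a_{uv}-a_{u'v}=a_{uv'}-a_{u'v'}$. Consequently $\varphi_u=(a_{uv}+a_{uv'}-a_{vv'})/2$ does not depend on the choice of distinct $v,v'\ne u$. This vector has the required property.
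\end{proof}

We turn to semidefinite extensions. Let $V_S$ be the space of vectors supported on $S$ with coordinate sum zero, and let $V=V_{[n]}$ be the standard representation. The orthogonal projector onto $V_S$ is
\[
J_S=\frac1{|S|}\sum_{\{u,v\}\subseteq S}(e_u-e_v)(e_u-e_v)^T.
\]

\begin{lemma}\label{lem:blocks}
Let $n\ge9$ and $d<n(n-3)/2$. There are $m,k\ge0$ with $(n-1)m\le d$ such that the matrices of Lemma~\ref{lem:sdp} may be regarded as operators on $(\RR^n\otimes\RR^m)\oplus\RR^k$, where even permutations act by permuting the coordinates of $\RR^n$.

Let $2\le|S|\le n-2$. Every operator $Y\succeq0$ on this space that commutes with the even permutations preserving $S$ has the form
\begin{equation}\label{eq:blocks}
Y=J_S\otimes Y^++J_{\ol S}\otimes Y^-+Y^0,\qquad
Y^0=\sum_l(\chi_S\otimes\xi_l+\zeta_l)(\chi_S\otimes\xi_l+\zeta_l)^T.
\end{equation}
Here $Y^\pm\succeq0$ have order $m$, $\xi_l\in\RR^m$, and the vectors $\zeta_l$ are fixed by $\Alt n$.
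\end{lemma}

\begin{proof}
For $n\ge9$, the only irreducible representations of $\Sym n$ of dimension less than $n(n-3)/2$ are the trivial one, $V$, and their products with the sign representation~\cite{Ras}. So the restriction of $\rho$ to $\Alt n$ is $(V\otimes\RR^m)\oplus\RR^k$. Embed $V$ in $\RR^n$ and extend all operators by zero.

The group $\Sym S\times\Sym{\ol S}$ has the same orbits on $[n]$ and on $[n]^2$ as its even part. Hence $Y$ commutes with the whole group, acting by permutations of the coordinates of $\RR^n$. For this group, $V_S$, $V_{\ol S}$ and the trivial representation are absolutely irreducible and pairwise non-isomorphic. The fixed vectors are those of the form $\chi_S\otimes\xi+\zeta$. Now \eqref{eq:blocks} follows from Schur's lemma.
\end{proof}

Conjugating \eqref{eq:blocks} by an even permutation $\pi$ replaces $S$ by $\pi(S)$ and leaves $Y^\pm$, $\xi_l$ and $\zeta_l$ unchanged.

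\section{Permutahedron: Linear Extensions}\label{sec:lp}

\begin{theorem}\label{thm:lp}
For $n=3$ and for every $n\ge5$, the minimum size of a symmetric linear extension of $\Pi_n$ is $n(\lfloor n/2\rfloor+1)$. For $n=4$ it is $9$.
\end{theorem}

For real $t$ define $h_t^+,h_t^-\in\RR^n$ by $h_t^+(j)=(j-t)_+$ and $h_t^-(j)=(t-j)_+$. These are the classical test functions for majorization~\cite{HLP}. The construction uses the fact that one integer $t$ works both for $|S|=t-1$ and for $|S|=t$.

\begin{proof}[Proof of the upper bound]
Let $K$ consist of $n$ and the odd numbers in $[n]$, so that $|K|=\lfloor n/2\rfloor+1$. For $k\in K$ let $\theta_k$ be the function on $[1,n]$ that equals $1$ at $k$, vanishes on $K\setminus\{k\}$, and is affine between consecutive elements of $K$. Put $\mu_k=\sum_{j\in[n]}\theta_k(j)$ and consider the symmetric formulation
\[
x_v=\sum_{k\in K}k\,z_{v,k},\qquad\sum_{k\in K}z_{v,k}=1,\qquad\sum_{v\in[n]}z_{v,k}=\mu_k,\qquad z\ge0.
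\]
For odd $n$ this is \eqref{eq:odd}. A vertex $x$ of $\Pi_n$ lifts to $z_{v,k}=\theta_k(x_v)$. Conversely, every solution has $x([n])=\sum_kk\mu_k=\binom{n+1}2$. If $|S|=w\in[n-1]$, let $t$ be the odd number in $\{w,w+1\}$. Interpolation at $K$ reproduces $h_t^-$, and so
\[
x(S)-wt=\sum_{v\in S}\sum_{k\in K}(k-t)z_{v,k}\ge-\sum_{k\in K}(t-k)_+\,\mu_k=-\sum_{j=1}^n(t-j)_+=\binom{w+1}2-wt.
\]
Thus $x\in\Pi_n$.

For $n=4$, index six variables $y_U$ by the $2$-subsets of $[4]$ and take
\[
x_v=1+\sum_{U\ni v}y_U,\qquad\sum_Uy_U=3,\qquad y_U\ge0,\qquad y_U+y_{\ol U}\le2.
\]
This symmetric system has nine distinct inequalities. It implies $x([4])=10$, $1\le x_v\le4$ and $x(U)=5+y_U-y_{\ol U}\ge3$. The vertex $(1,2,3,4)$ is obtained from $y_{\{2,4\}}=1$ and $y_{\{3,4\}}=2$, and the other vertices follow by symmetry.
\end{proof}

For the lower bound, let $\cF$ be as in Lemma~\ref{lem:lp}, and suppose that $|\cF|$ is smaller than the value in the theorem. Each orbit in $\cF$ has one of the types of Lemma~\ref{lem:groups}. At most one orbit is of set type, because $|\cF|<2\binom n2$.

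Fix $w\in[n-1]$. The slack $\sigma_{[w]}(x)$ depends only on $T=\{x_1,\dots,x_w\}$ and equals
\[
\sigma(T)=\sum_{j\in T}j-\binom{w+1}2.
\]
An orbit of point type contains, for each $v$, one or two functions whose isotropy group fixes $v$. If there are two, then $n\ge4$, so $G_w$ contains a transposition fixing $v$, and this transposition interchanges them. In both cases their sum is $x\mapsto c_{x_v}$ for a vector $c\in\RR^n_+$ independent of $v$. The sums of the $G_w$-orbits are then $c(T)$ and $c(\ol T)$. Let $c^1,\dots,c^r$ be the vectors belonging to the orbits of point type.

An orbit of set type is given by nonnegative weights on the $k$-subsets of $[n]$. Its function with index $U$ assigns to $x$ the weight of $\{x_u:u\in U\}$. For each possible $i$, the total weight of the $k$-sets meeting $T$ in exactly $i$ elements is the sum of one $G_w$-orbit.

\begin{lemma}\label{lem:identity}
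For each $w\in[n-1]$ there are $\beta_i,\gamma_i\ge0$ such that
\begin{equation}\label{eq:identity}
\sigma(T)=\sum_{i=1}^r\bigl(\beta_ic^i(T)+\gamma_ic^i(\ol T)\bigr)+E(T)\qquad\text{for all $w$-sets }T.
\end{equation}
Here $E$ is a nonnegative combination of the $G_w$-orbit sums from the orbit of set type, and $E=0$ if there is no such orbit.
\end{lemma}

\begin{proof}
The identity holds with an additional nonnegative $G_w$-invariant term $R$ from the orbits of transitive type. Since $\sigma_{[w]}$ has a zero, so does $R$. As $G$ is transitive on $X$, it suffices to prove that $R$ is $G$-invariant.

Suppose first that there is an orbit of set type with $(n,k)=(4,2)$ or $(6,3)$. Then all other orbits have at most two, respectively three, elements. So $\Alt n$ acts trivially on them, and $R$ is invariant under $\Alt nG_w=G$.

In all other cases, let $\mathcal M$ be the module spanned by the orbits of transitive type. A transitive group fixes no nonzero vector of $V$, so by Frobenius reciprocity $V$ does not occur in $\mathcal M$. The other terms of the identity lie in a sum of quotients of the permutation modules on points and, if there is an orbit of set type, on $2$-subsets. Apart from $V$ and the trivial module, the only constituent of these has dimension $n(n-3)/2$, and it occurs only for $2$-subsets. But if there is an orbit of set type, then $n\ge5$ and
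\[
\dim\mathcal M<n(\lfloor n/2\rfloor+1)-\binom n2\le\frac{n(n-3)}2.
\]
Thus $R$ lies in the trivial isotypic component.
\end{proof}

Every orbit sum that has a positive coefficient in \eqref{eq:identity} vanishes at $T=[w]$. We use this repeatedly.

\begin{lemma}\label{lem:hinge}
Let $b,b'\in\RR^n_+$ satisfy $\sigma(T)=b(T)+b'(\ol T)$ for all $w$-sets $T$. Then $b=h^+_{t}$ and $b'=h^-_{t}$ for some $t=t_w\in[w,w+1]$.
\end{lemma}

\begin{proof}
Taking $T=[w]$ shows that $b$ vanishes on $[w]$ and that $b'$ vanishes off $[w]$. Exchanging one element of $T$ shows that $j-b_j+b'_j$ is a constant $t$. Finally, $b'_w\ge0$ and $b_{w+1}\ge0$ give $w\le t\le w+1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lp}]
We need two properties of the vectors $h_t^\pm$. First, $h_t^+(j)-h_t^-(j)=j-t$, so the vectors $h_t^\pm$ for two different values of $t$ span a space containing all affine functions of $j$. Second, if $2\le w\le n-2$ and $t\in[w,w+1]$, then the sequence of second differences
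\[
h_t^+(j-1)-2h_t^+(j)+h_t^+(j+1),\qquad 2\le j\le n-1,
\]
is nonzero and supported in $\{w,w+1\}$.

\smallskip
\emph{Case 1: there is no orbit of set type.}
By Lemmas~\ref{lem:identity} and~\ref{lem:hinge}, the span of $c^1,\dots,c^r$ contains $h^\pm_{t_w}$ for all $w$. If $n=3$, the vectors $h^+_{t_1}$ and $h^-_{t_2}$ are independent, so $r\ge2$. If $n\ge4$, then $t_1\ne t_{n-1}$, so the span contains the affine functions. The $\lfloor n/2\rfloor-1$ vectors $h^+_{t_w}$ with even $w\le n-2$ are independent modulo affine functions, since their second differences have disjoint supports. In both cases $r\ge\lfloor n/2\rfloor+1$. As $|\cF|\ge nr$, this is a contradiction.

\smallskip
\emph{Case 2: there is an orbit of set type and $r=0$.}
Let $\omega$ be the total weight of all $k$-sets, and let $\delta_j$ be the total weight of those containing $j$. For $w=1$, the identity \eqref{eq:identity} reads $j-1=\alpha\delta_j+\alpha'(\omega-\delta_j)$ with $\alpha,\alpha'\ge0$. Hence $\delta_j$ is strictly monotone in $j$, and $\delta_1\in\{0,\omega\}$. In the same way $w=n-1$ gives $\delta_n\in\{0,\omega\}$. Therefore
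\[
\{\delta_1,\delta_n\}=\{0,\omega\},\qquad 0<\delta_j<\omega\quad\text{for }1<j<n.
\]
Now take $w=2$.

If $\delta_1=0$, no set of positive weight contains $1$. Since $0<\delta_2<\omega$, there are sets of positive weight meeting $[2]$ in no element and in exactly one element. So $E(T)$ is a multiple of the weight of the $k$-sets containing $T$.

If $\delta_1=\omega$, every set of positive weight contains $1$, and there are such sets meeting $[2]$ in exactly one and in two elements. So $E(T)$ is a multiple of the weight of the $k$-sets disjoint from $T$.

In both cases $E(\{1,3\})=0$, whereas $\sigma(\{1,3\})=1$.

\smallskip
\emph{Case 3: there is an orbit of set type and $r\ge1$.}
The bound on $|\cF|$ forces $k=2$, $r=1$ and $n\ge6$. Denote the weights by $a_{uv}$, and let $a[T,\ol T]$ be the weight of the pairs with exactly one element in $T$. Then
\[
E(T)=\alpha\,a[T]+\alpha'a[T,\ol T]+\alpha''a[\ol T]\qquad\text{with }\alpha,\alpha',\alpha''\ge0.
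\]
With $\delta$ and $\omega$ as in Case~2, we have $a[T,\ol T]=\delta(T)-2a[T]$ and $a[\ol T]=\omega-\delta(T)+a[T]$. By \eqref{eq:identity}, $E(T)$ is affine in $\chi_T$.

Suppose that the weights are not of the form $\varphi_u+\varphi_v$. For $2\le w\le n-2$, Lemma~\ref{lem:slice} then gives $\alpha-2\alpha'+\alpha''=0$, and hence $E(T)=\frac12\alpha\,\delta(T)+\frac12\alpha''\delta(\ol T)$. Suppose instead that $a_{uv}=\varphi_u+\varphi_v$ with $\varphi\ge0$. Then $E(T)$ is a nonnegative combination of $\varphi(T)$ and $\varphi(\ol T)$. In either situation Lemma~\ref{lem:hinge} places $h^\pm_{t_2}$ and $h^\pm_{t_{n-2}}$ in the span of two vectors, namely $c^1$ and $\delta$, or $c^1$ and $\varphi$. Since $t_2\le3<t_{n-2}$, this span contains all affine functions as well as the non-affine vector $h^+_{t_2}$. That is impossible.

It remains to consider $a_{uv}=\varphi_u+\varphi_v$ with $\varphi_j<0$ for some $j$. All other entries of $\varphi$ are then positive, so every pair avoiding $j$ has positive weight. For $w=3$, all three orbit sums are therefore positive at $T=[3]$, which gives $E=0$. By Lemma~\ref{lem:hinge}, the independent vectors $h^+_{t_3}$ and $h^-_{t_3}$ are both multiples of $c^1$. This is the final contradiction.
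\end{proof}

\section{Permutahedron: Semidefinite Extensions}\label{sec:sdp}

\begin{theorem}\label{thm:sdp}
For $n\ge9$, every symmetric semidefinite extension of $\Pi_n$ has size at least $(n-1)(\sqrt n-2)$. There is one of size $n^{3/2}+O(n^{5/4})$ in which $\Sym n$ acts by permutation matrices.
\end{theorem}

The construction rests on a small positive semidefinite factorization of the matrix with entries $|j-t|$. To obtain it recursively we use the larger family of functions
\[
f_{t,c}(s)=(|s-t|-c)_+,\qquad t\in\RR,\quad c\in\{0,1\}.
\]
Call $(N,r,k)$ \emph{admissible} if there are matrices $A_0,\dots,A_N\succeq0$ of order $r$ and rank at most $k$ with the following property: for all $t$ and $c$ there is $B\succeq0$ such that $\ip{A_s}B=f_{t,c}(s)$ for $s=0,\dots,N$. Diagonal matrices show that $(N,N+1,1)$ is admissible.

\begin{lemma}\label{lem:recursion}
Let $q\ge9$ satisfy $\binom q2\ge N+1$, and let $\ell=\lfloor(q-1)/8\rfloor$. If $(\lceil N/\ell\rceil,r,k)$ is admissible, then so is $(N,q+r,2k+1)$.
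\end{lemma}

\begin{proof}
Alspach~\cite{Als} showed that the edges of the complete graph on $[q]$ can be ordered so that any $\lfloor(q-1)/2\rfloor$ consecutive edges form a matching. Let $\{u_s,v_s\}$, $s=0,\dots,N$, be the first $N+1$ edges in such an order. Let $A'_i$ be the given matrices of order $r$. Let $\tilde A_s$ be the piecewise linear interpolation of the values $\tilde A_{\ell i}=A'_i$, and put
\[
A_s=(e_{u_s}-e_{v_s})(e_{u_s}-e_{v_s})^T\oplus\tilde A_s.
\]
This matrix is positive semidefinite, of order $q+r$ and of rank at most $2k+1$.

Fix $t$ and $c$. Let $g(s)=(|s-t|-\ell)_+$, and let $h$ be the piecewise linear interpolation of $g$ at the multiples of $\ell$. Since $g(\ell i)=\ell f_{t/\ell,1}(i)$, there is $B'\succeq0$ with $\ip{\tilde A_s}{B'}=h(s)$. We claim that the remainder $y=f_{t,c}-h$ satisfies, at every integer $s$,
\begin{equation}\label{eq:remainder}
0\le y(s)\le\ell-c,\qquad\text{and}\qquad y(s)=\ell-c\quad\text{if }|s-t|\ge2\ell.
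\end{equation}
Let $s\in[\kappa,\kappa+\ell]$, where $\kappa$ is a multiple of $\ell$. Convexity gives $h\ge g$, and hence $y\le\ell-c$. If $|s-t|\ge2\ell$, then $g$ is affine on $[\kappa,\kappa+\ell]$, so $h(s)=g(s)$ and $y(s)=\ell-c$.

The inequality $y(s)\ge0$ is clear if $s$ is an endpoint, where $h=g\le f_{t,c}$. It is also clear if $t\in[\kappa,\kappa+\ell]$, since then $h(s)=0$. If $s$ is an interior point and $t<\kappa$, then
\[
h(s)\le g(\kappa+\ell)=\kappa-t\le s-t-1\le f_{t,c}(s).
\]
The case $t>\kappa+\ell$ is the mirror image. This proves \eqref{eq:remainder}.

Let $C$ be the symmetric $q\times q$ matrix with all diagonal entries $(\ell-c)/2$, with $(\ell-c-y(s))/2$ in the positions $(u_s,v_s)$ and $(v_s,u_s)$, and with zeros elsewhere. By \eqref{eq:remainder}, its off-diagonal entries lie in $[0,(\ell-c)/2]$. The nonzero ones belong to at most $4\ell$ consecutive edges, and these form a matching. Hence $C\succeq0$, and
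\[
\ip{A_s}{C\oplus B'}=y(s)+h(s)=f_{t,c}(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sdp}]
Let $N=\lfloor n/2\rfloor$. The least allowed $q$ in Lemma~\ref{lem:recursion} is $\sqrt{2N}+O(1)$, and it reduces $N$ to $O(\sqrt N)$. A second application has $q=O(N^{1/4})$ and reduces the first parameter to $O(N^{1/4})$, where we use diagonal matrices. Thus $(N,r,7)$ is admissible for some $r=\sqrt n+O(n^{1/4})$.

For $j\in[n]$ choose an $r\times14$ matrix $U_j$ with
\[
U_{2s+1}U_{2s+1}^T=2A_s,\qquad U_{2s}U_{2s}^T=A_{s-1}+A_s.
\]
For odd $t$, the matrix $C_t\succeq0$ representing $f_{(t-1)/2,0}$ satisfies
\begin{equation}\label{eq:abs}
\ip{U_jU_j^T}{C_t}=|j-t|\qquad\text{for all }j\in[n].
\end{equation}

Let $z$ range over the real $n\times n$ matrices whose row and column sums are all $1$. Put $x_v=\sum_jj\,z_{v,j}$, and impose the single constraint
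\begin{equation}\label{eq:lmi}
Y(z)=\sum_{v,j}z_{v,j}
\begin{pmatrix}e_v\otimes U_j\\ e_j\otimes I_{14}\end{pmatrix}
\begin{pmatrix}e_v\otimes U_j\\ e_j\otimes I_{14}\end{pmatrix}^{T}\succeq0.
\end{equation}
The matrix $Y(z)$ has order $n(r+14)$. Its upper right part consists of the blocks $z_{v,j}U_j$, and $U_j\ne0$ by \eqref{eq:abs}. So $x$ is a linear function of $Y(z)$. Permuting the rows of $z$ permutes the first $n$ block rows and block columns of $Y(z)$, so the construction is symmetric. All permutation matrices $z$ are feasible, and every feasible $z$ gives $x([n])=\binom{n+1}2$.

It remains to derive the inequality for a set $S$ of size $w\in[n-1]$. Let $t$ be the odd number in $\{w,w+1\}$, and write $C_t=\sum_lb_lb_l^T$. Evaluate the quadratic form \eqref{eq:lmi} at the vectors
\[
\Bigl(\chi_S\otimes b_l,\ -\sum_{j\le w}e_j\otimes U_j^Tb_l\Bigr)
\]
and sum over $l$. By \eqref{eq:abs} we get
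\[
0\le\sum_{v,j}z_{v,j}\,|j-t|\,(\ind{v\in S}-\ind{j\le w})^2
=\sum_{v,j}z_{v,j}\,(j-t)(\ind{v\in S}-\ind{j\le w})
=x(S)-\binom{w+1}2.
\]
The first equality holds term by term, since $j\le t$ for $j\le w$ and $j\ge t$ for $j>w$. The second uses the row and column sums. Hence the projection is $\Pi_n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sdp}]
Since $(n-1)(\sqrt n-2)\le n(n-3)/2$, we may assume that Lemma~\ref{lem:blocks} applies. We have to show that $m\ge\sqrt n-2$.

Write the matrix of the vertex $(1,\dots,n)$ as $A=F^TF$, and define linear maps $F_u$ on $\RR^m$ by $F_u\xi=F(e_u\otimes\xi)$. The matrices
\[
D_{uv}=(F_u-F_v)^T(F_u-F_v)
\]
are positive semidefinite of order $m$. We will find about $n/2$ independent vectors in the space
\[
\mathcal D=\bigl\{(\ip{D_{1j}}M)_{2\le j\le n}: M\text{ symmetric of order }m\bigr\},\qquad\dim\mathcal D\le\binom{m+1}2.
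\]

Fix $w$ with $3\le w\le n-2$, and decompose $B=B_w$ as in \eqref{eq:blocks} with $S=[w]$. Every $w$-set $T$ equals $\pi([w])$ for some even $\pi$, and then $\sigma(T)=\ip A{\rho(\pi)B\rho(\pi)^T}$. This means that
\begin{multline}\label{eq:three}
\sigma(T)=\frac1w\sum_{\{u,v\}\subseteq T}\ip{D_{uv}}{B^+}+\frac1{n-w}\sum_{\{u,v\}\subseteq\ol T}\ip{D_{uv}}{B^-}\\
+\sum_l\|F(\chi_T\otimes\xi_l+\zeta_l)\|^2.
\end{multline}
All terms are nonnegative and vanish at $T=[w]$. In particular,
\begin{equation}\label{eq:kernel}
F_uB^+=F_1B^+\quad\text{for }u\le w,\qquad F_vB^-=F_nB^-\quad\text{for }v>w.
\end{equation}
Put $y=\chi_T-\chi_{[w]}$ and $C=\sum_l\xi_l\xi_l^T$. The entries of $y$ sum to zero, so the last sum in \eqref{eq:three} equals
\[
\sum_l\|F(y\otimes\xi_l)\|^2=-\sum_{u<v}y_uy_v\ip{D_{uv}}C.
\]
Let $M=C-B^+/w-B^-/(n-w)$. Up to an affine function of $\chi_T$, the right side of \eqref{eq:three} is $-\sum_{\{u,v\}\subseteq T}\ip{D_{uv}}M$. The left side is affine. By Lemma~\ref{lem:slice} there is $\varphi\in\RR^n$ with $\ip{D_{uv}}M=\varphi_u+\varphi_v$ for all $u\ne v$.

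Now let $u\le w<v$ and $T=([w]\setminus\{u\})\cup\{v\}$. By \eqref{eq:kernel}, the three parts of \eqref{eq:three} are
\[
\frac{w-1}w\ip{D_{uv}}{B^+},\qquad\frac{n-w-1}{n-w}\ip{D_{uv}}{B^-},\qquad\ip{D_{uv}}C.
\]
Adding them and using \eqref{eq:kernel} again gives
\begin{equation}\label{eq:swap}
v-u=\ip{D_{uv}}{M+B^++B^-}=\varphi_u+\varphi_v+\ip{D_{1v}}{B^+}+\ip{D_{un}}{B^-}.
\end{equation}
Define $g_w\in\mathcal D$ by $g_w(j)=\ip{D_{1j}}{M+B^+}$. For $2\le j\le w$ we have $g_w(j)=\varphi_1+\varphi_j$. Applying \eqref{eq:swap} with $(u,v)=(j,n)$ and with $(u,v)=(1,j)$, we find constants $\gamma,\gamma'$ such that
\begin{equation}\label{eq:g}
g_w(j)=\begin{cases}\gamma-j-\ip{D_{jn}}{B^-}&\text{for }2\le j\le w,\\ \gamma'+j&\text{for }j>w.\end{cases}
\end{equation}

To remove the term with $B^-$, consider the increasing chain of subspaces
\[
N_i=\{\xi\in\RR^m:F_j\xi=F_n\xi\text{ for all }j>i\}.
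\]
Call $w$ \emph{good} if $N_{w-2}=N_w$. The chain has at most $m$ strict inclusions, so at least $n-4-2m$ of the values $3\le w\le n-2$ are good.

By \eqref{eq:kernel}, the range of $B^-$ lies in $N_w$. For good $w$ it follows that $\ip{D_{jn}}{B^-}=0$ for $j=w-1$ and $j=w$. Then \eqref{eq:g} gives
\[
g_w(w)-g_w(w-1)=-1,\qquad g_w(j+1)-g_w(j)=1\quad\text{for }w<j<n.
\]
So the last index $j$ with $g_w(j-1)-2g_w(j)+g_w(j+1)\ne0$ is $w$ or $w+1$. Each index arises in this way from at most two values of $w$, and vectors with different last indices are independent. Therefore
\[
\frac{n-4-2m}2\le\binom{m+1}2.
\]
This gives $n\le m^2+3m+4\le(m+2)^2$, as required.
\end{proof}

\section{Cardinality Indicating Polytope}\label{sec:card}

\begin{theorem}\label{thm:card}
For $n\ge11$, the minimum size of a symmetric linear extension of $\PCard$ is $n^2$ if $n$ is even and $n^2-1$ if $n$ is odd.
\end{theorem}

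We identify a vertex with its set $W$ and call $|W|$ its \emph{level}. The slack functions of \eqref{eq:card} are the indicators of the $n+1$ levels and the functions
\[
\sigma_S(W)=\min(|S|,|W|)-|S\cap W|.
\]
The function $\sigma_S$ vanishes exactly on the subsets and the supersets of $S$.

\begin{proof}[Proof of the upper bound]
Split $[n-1]$ into intervals $\{1\},\{2,3\},\{4,5\},\dots$ by cutting after each odd number. For $v\in[n]$ and each interval $I$ take the functions $\ind{v\in W}\ind{|W|\in I}$ and $\ind{v\notin W}\ind{|W|\in I}$. Omit those of the second kind for $I=\{1\}$. If $n$ is odd, also omit those of the first kind for $I=\{n-1\}$. This leaves $n(n-1)$ functions. They generate every $\sigma_S$, because
\[
\sigma_S(W)=\ind{|W|\le t}\,|W\setminus S|+\ind{|W|>t}\,|S\setminus W|
\]
for the odd number $t\in\{|S|-1,|S|\}$. They also generate the indicator of level $1$ and, for odd $n$, that of level $n-1$. Add the indicators of the remaining levels and apply Lemma~\ref{lem:lp}.
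\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\cF$ be as in Lemma~\ref{lem:lp}, with $0\notin\cF$ and $|\cF|<n^2$. We show that $n$ is odd and $|\cF|=n^2-1$. The level indicators are slack functions, so each of the $n+1$ levels has an orbit supported on that level alone. In particular, every orbit has fewer than $n(n-1)$ elements.

For $f\in\cF$, apply Lemma~\ref{lem:DM} to its isotropy group to get a set $U$. If $|U|=2$, this group interchanges the two points of $U$, since otherwise its index would be at least $n(n-1)$. In all cases we therefore have $f(W)=\psi(|W|,|W\cap U|)$ for a function $\psi$ depending only on the orbit. The orbit has at least $\binom n{|U|}$ elements.

We now refine the counting argument of~\cite{Pas}. Say that an orbit \emph{serves} $w\in[n-1]$ if one of its functions vanishes on all subsets and supersets of $[w]$ and is positive at $W_w=[w-1]\cup\{w+1\}$. Every $w$ is served, as $\sigma_{[w]}(W_w)=1$. For such a function, $i=|W_w\cap U|$ must differ from $|[w]\cap U|$. If $i$ is smaller by one, the subsets of $[w]$ show that $w$ is the least $k$ with $\psi(k,i)>0$. If $i$ is larger by one, the supersets show that $w$ is the greatest such $k$. Thus an orbit with $U=\varnothing$ serves no value, and an orbit with $|U|=2$ serves at most four.

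Let $U=\{v\}$, and let $f$ vanish on the subsets and supersets of $[w]$. If $v\notin[w]$, then $\psi(\cdot,0)=0$, so $f(W)=\ind{v\in W}\,a(|W|)$. We call such an orbit \emph{inner}. If $v\in[w]$, then $\psi(\cdot,1)=0$, so $f(W)=\ind{v\notin W}\,a(|W|)$. We call such an orbit \emph{outer}. In both cases the \emph{profile} $a$ is supported in $[n-1]$. An inner orbit serves exactly the greatest element of this support, and an outer orbit serves exactly the least.

If there were $b\ge1$ orbits with $|U|=2$, then $n\ge11$ would give
\[
|\cF|\ge b\binom n2+n(n-1-4b)=n(n-1)+bn\,\frac{n-9}2\ge n^2.
\]
So there are none. It follows that there are exactly $n-1$ orbits with $|U|=1$, that each is inner or outer, and that each $w$ is served by exactly one of them. Call $w$ inner or outer accordingly.

Averaging a representation of $\sigma_{[w]}$ over $G_w$ gives
\[
\sigma_{[w]}(W)=\alpha_w(|W|)\,|W\setminus[w]|+\beta_w(|W|)\,|[w]\setminus W|,
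\]
where $\alpha_w$ and $\beta_w$ are nonnegative combinations of inner and outer profiles, respectively. For $k\in[n-1]$ this forces $(\alpha_w(k),\beta_w(k))$ to be $(1,0)$ if $k<w$ and $(0,1)$ if $k>w$. It also forces $\alpha_w(w)+\beta_w(w)=1$. If $\alpha_w(w)>0$, then $w$ is inner, and if $\beta_w(w)>0$, then $w$ is outer. Hence
\[
(\alpha_w,\beta_w)=\begin{cases}(\ind{k\le w},\ind{k>w})&\text{if $w$ is inner},\\ (\ind{k<w},\ind{k\ge w})&\text{if $w$ is outer}.\end{cases}
\]
If $w\le n-2$ is inner, the support of $\beta_w$ starts at $w+1$, so $w+1$ is outer. If $w\ge2$ is outer, the support of $\alpha_w$ ends at $w-1$, so $w-1$ is inner. Thus inner and outer values alternate.

The vectors $\alpha_w$ with $w$ inner are independent, and there are as many of them as there are inner profiles. So the two families have the same span. Every inner profile $a$ therefore satisfies $a(k-1)=a(k)$ for all inner $k\ge2$. An inner orbit can thus be supported on a single level only if that level is $1$ and $1$ is inner. Likewise, an outer orbit can be supported on a single level only if that level is $n-1$ and $n-1$ is outer. By alternation, both can happen only for odd $n$. Every other level needs an additional orbit. Hence $|\cF|\ge n(n-1)+n$ for even $n$, and $|\cF|\ge n(n-1)+n-1$ for odd $n$.
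\end{proof}

The extension just constructed is also a symmetric semidefinite extension, with diagonal matrices. In contrast to Theorem~\ref{thm:sdp}, its order of magnitude cannot be improved.

\begin{theorem}\label{thm:cardsdp}
For $n\ge9$, every symmetric semidefinite extension of $\PCard$ has size at least $(n-1)(n-3)/4$.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:blocks} applies with $4m<n-3$. Let the indices $k$ and $w$ range over $2,\dots,n-2$. Both $A_k=A([k])$ and $B_k$ decompose as in \eqref{eq:blocks} with $S=[k]$, and $\ip{A_k}{B_w}=0$ for all $k$ and $w$. Let $\hat A_k$ and $\hat B_k$ be the $m\times m$ matrices obtained by evaluating the quadratic forms $A_k$ and $B_k$ on the vectors $(e_k-e_{k+1})\otimes\xi$. The vector $e_k-e_{k+1}$ lies in $V_{[w]}$ for $k<w$ and in $V_{\ol{[w]}}$ for $k>w$. Hence
\begin{align*}
\ip{\hat A_k}{B_w^+}=\ip{\hat B_k}{A_w^+}&=0\qquad\text{for }k<w,\\
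\ip{\hat A_k}{B_w^-}=\ip{\hat B_k}{A_w^-}&=0\qquad\text{for }k>w.
\end{align*}
We apply the standard bound for triangular patterns (see~\cite{LT,GRT}). If $\ip{\hat A_w}{B_w^+}>0$, then the range of $\hat A_w$ is not contained in the sum of the ranges of the $\hat A_k$ with $k<w$. This happens for at most $m$ values of $w$, and the same holds for the other three pairings. So there is a $w$ with
\[
\ip{\hat A_w}{B_w^++B_w^-}=\ip{\hat B_w}{A_w^++A_w^-}=0.
\]

Let $R$ be the range of $B_w^++B_w^-$. The operator $A_w$ annihilates $(e_w-e_{w+1})\otimes R$. By invariance it annihilates $(e_u-e_v)\otimes R$ for all $u\le w<v$, and hence all of $V\otimes R$. This subspace is invariant under $\Alt n$, so every $A(W)$ with $|W|=w$ annihilates it. In the same way, $B_w$ and therefore $B_w^0$ annihilate $V\otimes R'$, where $R'$ is the range of $A_w^++A_w^-$. Consequently
\[
\sigma_{[w]}(W)=\ip{A(W)^0}{B_w^0}\qquad\text{whenever }|W|=w.
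\]
By \eqref{eq:blocks}, the right side is a sum of squares of inner products $\ip{\chi_W\otimes\xi+\zeta}{\chi_{[w]}\otimes\xi'+\zeta'}$. On level $w$, each of these inner products is an affine function of $|W\cap[w]|$ that vanishes at $W=[w]$. So $\sigma_{[w]}(W)$ is a constant multiple of $|[w]\setminus W|^2$ on this level. But there it equals $|[w]\setminus W|$, which takes both of the values $1$ and $2$. This is a contradiction.
\end{proof}

\end{document}
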